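\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\norm}[1]{\left\Vert {#1}\right\Vert}
\newcommand{\ip}[1]{\left\langle {#1}\right\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weak-type bounds for the Bergman projection]{A characterization of weak-type bounds for the Bergman projection on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Bergman projection, weak-type estimates, Bekoll\'e-Bonami weights, conformal maps}
\subjclass[2020]{30H20, 42B20}

\begin{abstract}
For every $1\le p<\infty$, we determine the simply connected domains $\Omega\subsetneq\CC$ whose Bergman projection is of weak-type $(p,p)$. When $p=1$, the weak-type norm is comparable, with absolute constants, to $\sup_{z,w}|K_\Omega(z,w)|/K_\Omega(w,w)$. It follows that the necessary condition of Green, Stockdale, Sweeting, and Wagner is sufficient. When $p>1$, the weak-type bound implies the strong-type bound, and their condition is not sufficient in general. We also show that the Bergman projection of a bounded domain of any connectivity is of weak-type $(1,1)$ if and only if $|K_\Omega(z,w)|\lesssim|z-w|^{-2}$.
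\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\CC$ be a domain and let $A^2(\Omega)$ be the space of holomorphic functions on $\Omega$ that are square integrable for the area measure $A$. The Bergman projection $\Pi_\Omega$ is the orthogonal projection of $L^2(\Omega)$ onto $A^2(\Omega)$. In terms of the Bergman kernel $K_\Omega$, this operator and its positive counterpart are
\[
\Pi_\Omega f(z)=\int_\Omega K_\Omega(z,w)f(w)\,dA(w),\qquad
\Pi^+_\Omega f(z)=\int_\Omega |K_\Omega(z,w)|f(w)\,dA(w).
\]
For $1\le p<\infty$ and an operator $T$ on $L^2(\Omega)$, let $N_p(T)$ be the least $N\in[0,\infty]$ such that
\[
\norm{Tf}_{L^{p,\infty}(\Omega)}:=\sup_{\lambda>0}\lambda\,|\{|Tf|>\lambda\}|^{1/p}\le N\norm{f}_{L^p(\Omega)}
\]
for all $f\in L^2(\Omega)\cap L^p(\Omega)$. We call $T$ of weak-type $(p,p)$ if $N_p(T)<\infty$. This paper asks which domains have a Bergman projection of weak-type $(p,p)$.

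Suppose first that $\Omega\subsetneq\CC$ is simply connected. Let $\psi\colon\DD\to\Omega$ be a conformal map (always assumed onto) and put $v=|\psi'|$. The strong-type problem was settled by Bekoll\'e and Bonami \cite{BB78,Bek82,Bek86}; see also \cite{PR13}. For $1<p<\infty$, each of $\Pi_\Omega$ and $\Pi_\Omega^+$ is bounded on $L^p(\Omega)$ exactly when $v^{2-p}\in B_p$, that is,
\begin{equation}\label{e:Bp}
\sup_Q\frac1{|Q|}\Big(\int_Q v^{2-p}\,dA\Big)^{1/p}\Big(\int_Q v^{2-p'}\,dA\Big)^{1/p'}<\infty.
\end{equation}
Here $p'=p/(p-1)$, and $Q$ runs over the Carleson boxes
\[
Q(\theta,\ell)=\{re^{2\pi it}\colon 1-\ell\le r<1,\ |t-\theta|\le\ell/2\},\qquad 0<\ell\le1.
\]

At $p=1$, the known results involve the class $B_1$ of weights $u$ for which
\[
[u]_{B_1}:=\sup_Q|Q|^{-1}\norm{u}_{L^1(Q)}\norm{u^{-1}}_{L^\infty(Q)}<\infty .
\]
Bekoll\'e \cite{Bek86} proved the weak-type $(1,1)$ bound when $v^2\in B_1$; weighted and mixed-weighted versions appear in \cite{GW,CNSW}. The best result known to us is due to Green, Stockdale, Sweeting, and Wagner \cite[Theorem 1.1]{GSSW}, who showed that $v\in B_1$ suffices. They also proved, for $1\le p<\infty$, that the weak-type $(p,p)$ bound forces
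\begin{equation}\label{e:nec}
[v]_p^*:=\sup_Q\frac{\norm{v^{-1}}_{L^{p,\infty}(Q,v^2)}\norm{v^{-1}}_{L^{p'}(Q,v^2)}}{|Q|}<\infty,
\end{equation}
and they left open whether \eqref{e:nec} is sufficient.

Our first theorem shows that it is sufficient when $p=1$, and computes the weak-type norm up to absolute constants. The answer is a pointwise condition on the kernel. Define
\begin{equation}\label{e:kappa}
\kappa(\Omega):=\sup_{z,w\in\Omega}\frac{|K_\Omega(z,w)|}{K_\Omega(w,w)}
=\sup_{\zeta,\xi\in\DD}\frac{v(\xi)\,(1-|\xi|^2)^2}{v(\zeta)\,|1-\zeta\bar\xi|^2}.
\end{equation}

\begin{theorem}\label{thm:one}
Let $\Omega\subsetneq\CC$ be simply connected, let $\psi\colon\DD\to\Omega$ be conformal, and let $v=|\psi'|$. Then, with absolute constants,
\[
N_1(\Pi_\Omega)\sim N_1(\Pi_\Omega^+)\sim[v]_1^*\sim\kappa(\Omega).
\]
These quantities are finite if and only if
\begin{equation}\label{e:size}
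\sup_{z,w\in\Omega}|z-w|^2|K_\Omega(z,w)|<\infty.
\end{equation}
\end{theorem}

Chebyshev's inequality gives $[v]_1^*\le[v]_{B_1}$. Thus Theorem \ref{thm:one} contains \cite[Theorem 1.1]{GSSW}, with the linear bound $N_1(\Pi_\Omega^+)\lesssim[v]_{B_1}$. The improvement is strict even for bounded domains; see Example \ref{ex:bounded}. The first part of the next statement extends \cite[Corollary 1.2]{GSSW} in the same way.

\begin{corollary}\label{c:main}
Let $\Omega\subsetneq\CC$ be simply connected, and suppose that $\Pi_\Omega$ is of weak-type $(1,1)$.
\begin{itemize}
\item[I.] For $f\in L^1(\Omega)$, the integral $\Pi_\Omega f$ converges absolutely and defines a holomorphic function in $L^{1,\infty}(\Omega)$. If $f$ is holomorphic, then $\Pi_\Omega f=f$.
\item[II.] If $\tau$ is a M\"obius transformation with no pole in $\Omega$, then $\Pi_{\tau(\Omega)}$ is of weak-type $(1,1)$.
\end{itemize}
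\end{corollary}

\subsection{The reflexive range}
For $p>1$ the answer is different: weakening the target space admits no new domains.

\begin{theorem}\label{thm:p}
Let $\Omega$, $\psi$, and $v$ be as in Theorem \ref{thm:one}, and let $1<p<\infty$. The following are equivalent:
\begin{itemize}
\item[A.] $\Pi_\Omega$ is of weak-type $(p,p)$;
\item[B.] $v^{2-p}\in B_p$;
\item[C.] $\Pi_\Omega$ and $\Pi_\Omega^+$ are bounded on $L^p(\Omega)$.
\end{itemize}
\end{theorem}

As a result, \eqref{e:nec} is not sufficient for any $p\in(1,\frac43]\cup[4,\infty)$; see Example \ref{ex:sector}. The maximal function condition of \cite[Theorem 1.4]{GSSW} lies between B and A, so it too is equivalent to \eqref{e:Bp}. For these $p$ it is therefore strictly stronger than \eqref{e:nec}, which answers a second question from \cite{GSSW}. Theorem \ref{thm:p} contrasts with the Hartogs triangle in $\CC^2$, where Huo and Wick \cite{HW20} proved a weak-type $(4,4)$ bound although the strong-type bound fails.

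\subsection{Multiply connected domains}
Condition \eqref{e:size} is the size estimate for a Calder\'on-Zygmund kernel, and it does not refer to a conformal map. It remains the right condition without simple connectivity.

\begin{theorem}\label{thm:bounded}
Let $\Omega\subset\CC$ be any bounded domain. Then $\Pi_\Omega$ is of weak-type $(1,1)$ if and only if \eqref{e:size} holds.
\end{theorem}

The domain may be infinitely connected. We assume no boundary regularity and no H\"ormander-type condition on the kernel.

\subsection{Local estimates}
The proof in \cite{GSSW} passes to a mixed-weighted inequality on $\DD$ and works with Carleson boxes. We instead make a Calder\'on-Zygmund decomposition with Euclidean squares in the plane of $\Omega$. This reduces the weak-type $(1,1)$ bound to a local $L^2$ to $L^\infty$ estimate on discs that may cross $\partial\Omega$. The reduction is a variant of the arguments of Duong and McIntosh \cite{DM99} and Blunck and Kunstmann \cite{BK03} for operators without smooth kernels. It is also an endpoint analogue of Shen's characterization of $L^p$ bounds for Riesz transforms by reverse H\"older inequalities \cite{She05}. The new work lies in proving the local estimate. For Theorem \ref{thm:one} we integrate the kernel along a hyperbolic geodesic, and for Theorem \ref{thm:bounded} we prove a boundary Lipschitz estimate for harmonic functions. Theorem \ref{thm:p} has a separate proof, in which we test the projection on functions built from small powers of $\psi'$.

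\subsection{Organization}
Section \ref{s:prelim} contains background and the weak-type criterion. The two halves of Theorem \ref{thm:one} are proved in Sections \ref{s:nec} and \ref{s:suff}. Sections \ref{s:p} and \ref{s:bounded} treat Theorems \ref{thm:p} and \ref{thm:bounded}. Corollary \ref{c:main} and the examples are in Section \ref{s:RC}.

\section{Preliminaries}\label{s:prelim}

The notation $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means that both $X\lesssim Y$ and $Y\lesssim X$. Constants are absolute unless we say otherwise. We write $K=K_\Omega$ and $d(w)=\operatorname{dist}(w,\partial\Omega)$, and $D(w,r)$ is the open disc with center $w$ and radius $r$. Functions on $\Omega$ are extended by zero to $\CC$. By the mean value property,
\begin{equation}\label{e:fw}
K(\cdot,w)=\Pi_\Omega f_w,\qquad\text{where}\quad f_w:=\frac{\mathbf 1_{D(w,d(w)/4)}}{|D(w,d(w)/4)|}.
\end{equation}
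In particular, $\norm{K(\cdot,w)}_{L^{1,\infty}}\le N_1(\Pi_\Omega)$ for every $w\in\Omega$.

\subsection{Conformal maps}
Let $\phi\colon\DD\to\Omega$ be conformal. The Koebe estimates \cite[Chapter 1]{Pom92} state that
\begin{equation}\label{e:koebe}
(1-|\zeta|^2)|\phi'(\zeta)|\sim d(\phi(\zeta)),\qquad (1-|\zeta|^2)|\phi''(\zeta)|\le6|\phi'(\zeta)|.
\end{equation}
Hence $|\phi'|\sim|\phi'(\xi)|$ on the disc $D_\xi:=D(\xi,\frac12(1-|\xi|))$. The kernel transforms by
\begin{equation}\label{e:trans}
K(\phi(\zeta),\phi(\xi))=\frac1{\pi\,\phi'(\zeta)\,\overline{\phi'(\xi)}\,(1-\zeta\bar\xi)^2}.
\end{equation}
This gives the equality in \eqref{e:kappa} and the estimate $K(w,w)\sim d(w)^{-2}$. It also shows that $\Pi_\Omega^+$ is unitarily equivalent to $\Pi^+_\DD$, which is bounded on $L^2(\DD)$ \cite[Chapter 1]{HKZ00}. Thus the $L^2$ norm of $\Pi_\Omega^+$ is the same for all simply connected $\Omega\subsetneq\CC$.

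\subsection{A weak-type criterion}
In the next lemma, $\Omega$ is an arbitrary domain.

\begin{lemma}\label{l:CZ}
Let $T$ be bounded and self-adjoint on $L^2(\Omega)$, and let $\Gamma\ge1$. Suppose that for each $h\in L^2(\Omega)$ there is $\tilde h\in L^2(\CC)$ with $\Vert\tilde h\Vert_2\le\norm h_2$ such that, for almost every $w\in\Omega$,
\begin{equation}\label{e:local}
|Th(w)|\le\frac\Gamma r\Vert\tilde h\Vert_{L^2(D(w,r))}\qquad\text{whenever $h=0$ on $D(w,r)$.}
\end{equation}
Then $N_1(T)\lesssim\Gamma+\norm T_{L^2\to L^2}^2$.
\end{lemma}

\begin{proof}
Fix $f\in L^1(\Omega)\cap L^2(\Omega)$ and $\lambda>0$. Let $O\subset\CC$ be the open set on which the Hardy-Littlewood maximal function of $f$ exceeds $\lambda/\Gamma$, so that $|O|\lesssim\Gamma\norm f_1/\lambda$. Take a Whitney decomposition of $O$ into squares $S_j$ of side $r_j$ \cite[Chapter VI]{Ste70}. The dilates $S_j^*=\frac98S_j$ lie in $O$ and have bounded overlap. A fixed dilate of $S_j$ meets $\CC\setminus O$, so $\int_{S_j}|f|\,dA\lesssim\lambda r_j^2/\Gamma$.

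Write $b=f\mathbf 1_O$ and $g=f-b$. Since $|g|\le\lambda$ almost everywhere,
\[
|\{|Tg|>\lambda/2\}|\le4\norm T_{L^2\to L^2}^2\norm f_1/\lambda .
\]
The set $Z=\{z\in\Omega\setminus O\colon|Tb(z)|>\lambda/2\}$ has finite area, and $h=\mathbf 1_Z\,Tb/|Tb|$ vanishes on $O$. We apply \eqref{e:local} at $w\in S_j\cap\Omega$ with $r=r_j/16$, and then the Cauchy-Schwarz inequality:
\[
\frac\lambda2|Z|\le\ip{Tb,h}=\ip{b,Th}\lesssim\lambda\sum_jr_j\Vert\tilde h\Vert_{L^2(S_j^*)}\lesssim\lambda|O|^{1/2}|Z|^{1/2}.
\]
Hence $|Z|\lesssim|O|$. The lemma follows because $\{|Tf|>\lambda\}\subset O\cup Z\cup\{|Tg|>\lambda/2\}$.
\end{proof}

\section{Necessity of the kernel condition}\label{s:nec}

We begin with the lower bounds in Theorem \ref{thm:one}. The second inequality below is a quantitative form of the case $p=1$ of \cite[Theorem 1.3]{GSSW}.

\begin{proposition}\label{p:nec}
In the setting of Theorem \ref{thm:one}, $\kappa(\Omega)\lesssim[v]_1^*\lesssim N_1(\Pi_\Omega)$.
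\end{proposition}

\begin{proof}
Given $\zeta,\xi\in\DD$, there is a Carleson box $Q$, possibly all of $\DD$, that contains $\zeta$ and $D_\xi$ and has $|Q|\lesssim|1-\zeta\bar\xi|^2$. Since $v$ is continuous and $v\sim v(\xi)$ on $D_\xi$,
\[
\norm{v^{-1}}_{L^{1,\infty}(Q,v^2)}\gtrsim v(\xi)(1-|\xi|^2)^2,\qquad\norm{v^{-1}}_{L^\infty(Q)}\ge v(\zeta)^{-1}.
\]
The first inequality now follows from \eqref{e:kappa}.

Next, let $Q$ be any Carleson box. For $\zeta,\xi\in Q$ we have $|1-\zeta\bar\xi|^2\lesssim|Q|$, so \eqref{e:trans} gives $|K(\psi(\zeta),\psi(\xi))|\gtrsim(v(\zeta)v(\xi)|Q|)^{-1}$. Since $\psi$ carries $v^2\,dA$ to area measure,
\[
\frac{\norm{v^{-1}}_{L^{1,\infty}(Q,v^2)}}{v(\xi)|Q|}\lesssim\norm{K(\cdot,\psi(\xi))}_{L^{1,\infty}(\Omega)}\le N_1(\Pi_\Omega).
\]
Take the supremum over $\xi\in Q$ and then over $Q$.
\end{proof}

\section{Sub-mean value estimates for the kernel}\label{s:suff}

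In this section $\Omega\subsetneq\CC$ is simply connected and $\kappa=\kappa(\Omega)$. Note that $\kappa\ge1$. The function $|K(z,\cdot)|$ has the sub-mean value property on discs inside $\Omega$. We show that, up to a factor of $\kappa$, it keeps this property on every disc that omits $z$, however little of that disc lies in $\Omega$.

\begin{lemma}\label{l:submean}
If $\kappa<\infty$, $z,w\in\Omega$, and $0<r\le|z-w|$, then
\[
|K(z,w)|\lesssim\frac\kappa{r^2}\int_{\Omega\cap D(w,r)}|K(z,\cdot)|\,dA.
\]
\end{lemma}

\begin{proof}
If $r\le d(w)$, this follows from the mean value property. Assume $r>d(w)$, and choose a conformal map $\phi\colon\DD\to\Omega$ with $\phi(0)=w$ and $\phi(a)=z$ for some $a\in(0,1)$. For $0\le t<1$, the inequality $|K(w,\phi(t))|\le\kappa K(\phi(t),\phi(t))$ and \eqref{e:trans} give $|\phi'(t)|\le\kappa|\phi'(0)|(1-t)^{-2}$. Therefore
\begin{equation}\label{e:length}
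L(t):=\int_0^t|\phi'(x)|\,dx\le\frac{\kappa|\phi'(0)|}{1-t}.
\end{equation}
Since $L(a)\ge|z-w|\ge r$, there is $s\in(0,a)$ with $L(s)=r/2$. For $0<c\le\frac12$, consider
\[
\Sigma=\{t+iy\colon0<t<s,\ |y|<c(1-t)\}.
\]
Let $\zeta=t+iy\in\Sigma$. Then $|\phi(t)-w|<r/2$, and so $d(\phi(t))\le3r/2$. By \eqref{e:koebe},
\[
|\phi(\zeta)-\phi(t)|\lesssim c(1-t)|\phi'(t)|\lesssim cr.
\]
We may thus fix an absolute constant $c$ for which $\phi(\Sigma)\subset D(w,r)$. We also have $|\phi'(\zeta)|\sim L'(t)$, and $|1-a\bar\zeta|\le3(1-t)$ because $t<a$. Using the injectivity of $\phi$, then \eqref{e:trans}, and finally \eqref{e:length}, we obtain
\begin{align*}
\int_{\Omega\cap D(w,r)}|K(z,\cdot)|\,dA
&\ge|K(z,w)|\int_\Sigma\frac{|\phi'(0)||\phi'(\zeta)|}{|1-a\bar\zeta|^2}\,dA(\zeta)\\
&\gtrsim|K(z,w)|\int_0^s\frac{|\phi'(0)|}{1-t}L'(t)\,dt\\
&\ge\frac{|K(z,w)|}\kappa\int_0^sL(t)L'(t)\,dt=\frac{r^2}{8\kappa}|K(z,w)|.\qedhere
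\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Clearly $N_1(\Pi_\Omega)\le N_1(\Pi_\Omega^+)$. By Proposition \ref{p:nec}, the comparisons will follow from $N_1(\Pi_\Omega^+)\lesssim\kappa$. Assume $\kappa<\infty$, and let $h\in L^2(\Omega)$ vanish on $D(w,r)$. Integrating Lemma \ref{l:submean} against $|h(z)|$ gives
\[
|\Pi_\Omega^+h(w)|\lesssim\frac\kappa{r^2}\int_{\Omega\cap D(w,r)}\Pi_\Omega^+|h|\,dA\lesssim\frac\kappa r\norm{\Pi_\Omega^+|h|}_{L^2(D(w,r))}.
\]
So Lemma \ref{l:CZ} applies with $\Gamma\sim\kappa$ and with $\tilde h$ an absolute multiple of $\Pi_\Omega^+|h|$. It yields $N_1(\Pi^+_\Omega)\lesssim\kappa$.

To deduce \eqref{e:size}, let $z\ne w$, put $r=|z-w|/2$, and use Lemma \ref{l:submean} once in each variable:
\[
|K(z,w)|\lesssim\frac{\kappa^2}{r^4}\ip{\Pi_\Omega^+\mathbf 1_{\Omega\cap D(w,r)},\mathbf 1_{\Omega\cap D(z,r)}}\lesssim\frac{\kappa^2}{r^2}.
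\]
Conversely, suppose that the supremum in \eqref{e:size} is $C_0<\infty$. Then $|K(z,w)|\le4C_0d(w)^{-2}$ for $|z-w|\ge d(w)/2$, and hence for all $z\in\Omega$ by the maximum principle. Since $K(w,w)\sim d(w)^{-2}$, we get $\kappa\lesssim C_0$.
\end{proof}

\section{Self-improvement in the reflexive case}\label{s:p}

Theorem \ref{thm:p} is a consequence of the following estimate. In this section, implicit constants may depend on $p$ and $N_p(\Pi_\Omega)$, but not on the conformal map.

\begin{proposition}\label{p:means}
Let $\Omega\subsetneq\CC$ be simply connected, let $1<p<\infty$, and suppose that $N_p(\Pi_\Omega)<\infty$. Then every conformal map $\phi\colon\DD\to\Omega$ satisfies
\[
\int_\DD|\phi'|^{2-s}\,dA\lesssim|\phi'(0)|^{2-s}\qquad\text{for $s=p$ and $s=p'$.}
\]
\end{proposition}

\begin{proof}
We may assume $p\ne2$. Rotating and dilating $\Omega$ does not change $N_p(\Pi_\Omega)$, so we may also assume $\phi'(0)=1$. Then $w=\phi(0)$ has $d(w)\sim1$.

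Since $p>1$, the space $L^{p,\infty}$ embeds in $L^1$ on $D(w,d(w))$. The mean value property gives $|\Pi_\Omega f(w)|\lesssim\norm{\Pi_\Omega f}_{L^{p,\infty}}\lesssim\norm f_p$ for $f\in L^2\cap L^p$. Hence $\norm{K(w,\cdot)}_{p'}\lesssim1$, which by \eqref{e:trans} is the case $s=p'$.

For the case $s=p$, set
\[
\omega=|\phi'|^{2-p},\qquad\mu(t)=t\,|\{\zeta\in\DD\colon\omega(\zeta)>t\}|.
\]

\textit{Step 1: Testing on level sets.} Let $g$ be locally bounded on $\DD$, and suppose that $F=\lim_{\rho\to1}\Pi_\DD(g\mathbf 1_{D(0,\rho)})$ exists pointwise. We claim that
\begin{equation}\label{e:test}
|F|\ge\tfrac14\ \text{ on }\{\omega>t\}\quad\Longrightarrow\quad\mu(t)\lesssim\int_\DD|g|^p\omega\,dA.
\end{equation}
Apply the weak-type bound to the function $f$ defined by $(f\circ\phi)\phi'=g\mathbf 1_{D(0,\rho)}$, and let $\rho\to1$. By \eqref{e:trans} and Fatou's lemma, for every $\lambda>0$,
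\[
\lambda^p\int_{\{|F|>\lambda|\phi'|\}}|\phi'|^2\,dA\lesssim\int_\DD|g|^p\omega\,dA.
\]
For $j\ge0$, we have $|\phi'|\sim s_j:=(2^jt)^{1/(2-p)}$ on the set $X_j=\{2^jt<\omega\le2^{j+1}t\}$. Taking $\lambda$ to be a small multiple of $1/s_j$ gives $2^jt|X_j|\lesssim\int_\DD|g|^p\omega\,dA$. We divide by $2^j$ and sum to obtain \eqref{e:test}.

For $g=\mathbf 1_{D(0,1/2)}$ we have $F=\frac14$, and $\omega\sim1$ on the support of $g$. Thus
\begin{equation}\label{e:mu0}
\mu(t)\lesssim1\qquad\text{for all }t>0.
\end{equation}

\textit{Step 2: There is $\ep_0\in(0,1/p)$, depending only on $p$, such that}
\begin{equation}\label{e:mu1}
\mu(t)\lesssim\ep^p\int_\DD\omega^{1-p\ep}\,dA\qquad\text{for }0<\ep\le\ep_0\text{ and }t\ge e^{1/\ep}.
\end{equation}
Let $H=(\phi')^{-\ep(2-p)}$ with $H(0)=1$. Then $|H|=\omega^{-\ep}$, and \eqref{e:koebe} gives $(1-|\zeta|^2)|H'|\lesssim\ep\,\omega^{-\ep}$. As in the classical proof that $\Pi_\DD$ maps $L^\infty$ onto the Bloch space \cite[Chapter 1]{HKZ00}, consider
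\[
g_0(\zeta)=(1-|\zeta|^2)H'(\zeta)/\bar\zeta.
\]
Write $H'=\sum_{n\ge0}a_n\zeta^n$. Expanding the kernel, we find that for $z\in\DD$,
\[
\int_{D(0,\rho)}\frac{g_0(\zeta)\,dA(\zeta)}{\pi(1-z\bar\zeta)^2}=\sum_{n\ge0}(n+2)a_nz^{n+1}\int_0^{\rho^2}(1-x)x^n\,dx\longrightarrow H(z)-1
\]
as $\rho\to1$. On $D(0,\frac12)$ the kernel is bounded and $|g_0|\lesssim\ep/|\zeta|$. If $\ep_0$ is small, this disc therefore contributes at most $\frac14$ to the integral, for every $z$. So the function $g=g_0\mathbf 1_{\DD\setminus D(0,1/2)}$ has a limit $F$ as in Step 1, and $|F-(H-1)|\le\frac14$. Where $\omega>e^{1/\ep}$ we have $|H|<1/e$, and hence $|F|\ge\frac14$. Since $|g|\lesssim\ep\,\omega^{-\ep}$, \eqref{e:test} yields \eqref{e:mu1}.

\textit{Step 3: Absorption.} For $0<\delta\le\ep_0$, put
\[
J_\delta=\int_\DD\max(\omega,1)^{1-p\delta}\,dA=\pi+(1-p\delta)\int_0^\infty e^{-p\delta x}\mu(e^x)\,dx.
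\]
This is finite by \eqref{e:mu0}. Let $x_0\ge1/\ep_0$. For $x\ge x_0$, we use \eqref{e:mu1} with $\ep=\max(\delta,1/x)$ to get $\mu(e^x)\lesssim(\delta^p+x^{-p})J_\delta$. For $x<x_0$ we use \eqref{e:mu0}. Altogether,
\[
J_\delta\le\pi+Cx_0+C(\delta^{p-1}+x_0^{1-p})J_\delta,
\]
with $C$ independent of $\delta$ and $x_0$. As $p>1$, we can fix $x_0$ so that $Cx_0^{1-p}\le\frac14$. Then $J_\delta\le2(\pi+Cx_0)$ for all small $\delta$. Letting $\delta\to0$ gives $\int_\DD\omega\,dA\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
The theorem of Bekoll\'e and Bonami shows that B implies C, and Chebyshev's inequality shows that C implies A. Assume A. Given $Q=Q(\theta,\ell)$, let $a=(1-\ell)e^{2\pi i\theta}$ and let $\tau(\zeta)=(a-\zeta)/(1-\bar a\zeta)$. Then $\tau$ is an involution, $|\tau'|\sim1/\ell$ on $Q$, and $\phi=\psi\circ\tau$ has $|\phi'(0)|\sim\ell v(a)$. For $s\in\{p,p'\}$, Proposition \ref{p:means} gives
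\[
\int_Qv^{2-s}\,dA\lesssim\ell^s\int_\DD v^{2-s}|\tau'|^s\,dA=\ell^s\int_\DD|\phi'|^{2-s}\,dA\lesssim|Q|\,v(a)^{2-s}.
\]
Since $\frac{2-p}p+\frac{2-p'}{p'}=0$, these two estimates imply \eqref{e:Bp}.
\end{proof}

\section{Bounded domains of arbitrary connectivity}\label{s:bounded}

We now prove Theorem \ref{thm:bounded}, replacing the conformal map by the Dirichlet problem. Throughout this section, $\Omega$ is a bounded domain.

\subsection{Sobolev functions}
First, add to $\Omega$ every point having a neighborhood in which $\CC\setminus\Omega$ is polar. The added set is polar and relatively closed in the enlarged domain. It therefore has zero area and is removable for $A^2$ \cite[Section VI]{Car67}. Neither condition in Theorem \ref{thm:bounded} is affected. So we may assume that $E=\CC\setminus\Omega$ is nonpolar in every neighborhood of each of its points.

Let $W=W_0^{1,2}(\Omega)$, with complex scalars, and let $\partial,\bar\partial$ be the Wirtinger derivatives. We use three standard facts.
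\begin{itemize}
\item[(W1)] If $u\in W$, then $\nabla u=0$ almost everywhere on $E$, and $\norm{\nabla u}_2=2\norm{\partial u}_2$. By Weyl's lemma, $L^2(\Omega)=A^2(\Omega)\oplus\partial W$. Thus, for $h\in L^2(\Omega)$, we can write $h-\Pi_\Omega h=\partial u$ with $u\in W$ and $\norm{\partial u}_2\le\norm h_2$. The function $u$ is harmonic on any open subset of $\Omega$ where $h=0$.
\item[(W2)] If $u\in W$ is harmonic in $\Omega\cap O$, with $O$ open, and $\chi\in C_c^\infty(O)$ is real, then $\norm{\chi\nabla u}_2\le2\norm{u\nabla\chi}_2$. This is Caccioppoli's inequality.
\item[(W3)] If $u\in W$ has a representative that is continuous near $e\in E$, then this representative vanishes at $e$. Indeed, near $e$ it vanishes on $E$ outside a polar set \cite[Chapter 4]{HKM93}, so its zeros accumulate at $e$.
\end{itemize}

For $w\in\Omega$, use \eqref{e:fw} and (W1) to define $U_w\in W$ by
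\[
\partial U_w=f_w-K(\cdot,w).
\]
Then $U_w$ is harmonic in $\Omega\cap\{|\zeta-w|>d(w)/4\}$, and $\norm{\partial U_w}_2\lesssim1/d(w)$. With $R(w,r)=\{\zeta\colon r\le|\zeta-w|\le2r\}$, set
\[
M(w)=\sup_{r>0}\norm{U_w}_{L^2(R(w,r))},\qquad\Lambda(w)=\sup_{r>0}r^{4/3}\norm{\partial U_w}_{L^3(R(w,r))}.
\]
Note that $M(w)\le\norm{U_w}_2<\infty$. We will show that each condition in Theorem \ref{thm:bounded} is equivalent to $\sup_wM(w)<\infty$.

\subsection{Estimates on annuli}
In the next two proofs, we translate so that $w=0$ and write $U$, $d$, $R(r)$, $M$, and $\Lambda$ for the corresponding objects.

\begin{lemma}\label{l:M}
For every $w\in\Omega$, $M(w)\lesssim1+\Lambda(w)$.
\end{lemma}

\begin{proof}
Assume $\Lambda<\infty$. Since $\partial U$ is bounded near $0$ and compactly supported, it lies in $L^3(\CC)$. Hence $U=\frac1{\pi\bar\zeta}*\partial U$ is continuous, and it vanishes on $E$ by (W3). It suffices to prove that $Y(\zeta)=\bar\zeta U(\zeta)$ satisfies $|Y|\lesssim1+\Lambda$.

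We have $\partial Y=\bar\zeta\,\partial U$. For $|z|=|z'|=r$, the Cauchy-Pompeiu formula gives
\[
|Y(z)-Y(z')|\le\frac1\pi\int_\CC|\zeta\,\partial U(\zeta)|\,\Big|\frac1{z-\zeta}-\frac1{z'-\zeta}\Big|\,dA(\zeta).
\]
Consider the annulus $R(s)$ with $s=2^jr$, $j\in\mathbb Z$. There the first factor has $L^3$ norm $\lesssim\Lambda s^{-1/3}$. The second factor has $L^{3/2}$ norm $\lesssim2^{-|j|}s^{1/3}$: it is $O(1/r)$ if $j\le-2$, it is $O(r/s^2)$ if $j\ge1$, and for $j=-1,0$ we integrate each term separately. Summing in $j$, we see that $Y$ has oscillation $\lesssim\Lambda$ on every circle centered at $0$.

It remains to bound the mean of $Y$ on such a circle. By Green's formula, this mean is
\[
m(r)=\frac1{2\pi}\int_0^{2\pi}Y(re^{i\theta})\,d\theta=\frac1\pi\int_{D(0,r)}\partial U\,dA.
\]
If $r\le d$, then $|m(r)|\lesssim r\norm{\partial U}_2\lesssim1$. If the circle of radius $r$ meets $E$, then $Y$ has a zero on it, so $|m(r)|\lesssim\Lambda$. Any other $r$ lies in an interval $(r_1,r_2)$ such that both circles $|\zeta|=r_i$ meet $E$ and the annulus between them lies in $\Omega\setminus D(0,d)$. On this annulus $\partial U$ is holomorphic, so its circular means are constant. Thus $m$ is an affine function of $r^2$ on $[r_1,r_2]$, and $|m(r)|\le\max_i|m(r_i)|\lesssim\Lambda$.
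\end{proof}

\begin{lemma}\label{l:Lambda}
If $N_1(\Pi_\Omega)<\infty$, then $\Lambda(w)\lesssim1+M(w)^{8/9}$ for every $w\in\Omega$, with a constant depending only on $N_1(\Pi_\Omega)$.
\end{lemma}

\begin{proof}
By Marcinkiewicz interpolation and duality, $\Pi_\Omega$ is bounded on $L^3(\Omega)$ and $L^4(\Omega)$. Thus $\norm{\partial U}_3\lesssim\norm{f_w}_3\lesssim d^{-4/3}$, which handles the radii $r\le d$.

Let $r>d$. Choose a smooth cutoff $\eta$, equal to $1$ on $R(r)$ and supported in $\{r/2<|\zeta|<4r\}$, with $|\nabla^k\eta|\lesssim r^{-k}$ for $k\le2$. In $\Omega$ we have
\[
\bar\partial\partial(\eta U)=g:=\tfrac14(2\nabla\eta\cdot\nabla U+U\Delta\eta).
\]
By (W2) with $O=\{r/4<|\zeta|<8r\}$, we have $\norm g_2\lesssim Mr^{-2}$, and so $\norm g_{4/3}\lesssim Mr^{-3/2}$. The function $F=\frac1{\pi\zeta}*g$ solves $\bar\partial F=g$, and $\norm F_4\lesssim Mr^{-3/2}$ by the Hardy-Littlewood-Sobolev inequality. Since $\Omega$ is bounded, $F-\partial(\eta U)\in A^2(\Omega)$. Then (W1) shows that $\partial(\eta U)=F-\Pi_\Omega F$ in $\Omega$. Hence
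\[
\norm{\partial U}_{L^4(R(r))}\lesssim Mr^{-3/2}.
\]
On $R(r)$ we also have $\partial U=-K(\cdot,w)$, whose $L^{1,\infty}$ norm is at most $N_1(\Pi_\Omega)$. The interpolation inequality $\norm G_3\lesssim\norm G_{L^{1,\infty}}^{1/9}\norm G_4^{8/9}$ now gives $\norm{\partial U}_{L^3(R(r))}\lesssim M^{8/9}r^{-4/3}$.
\end{proof}

\subsection{A boundary Lipschitz estimate}
A uniform bound on $M$ yields the local estimate needed for Lemma \ref{l:CZ}.

\begin{lemma}\label{l:Lip}
Suppose that $M_0=\sup_{w\in\Omega}M(w)<\infty$. If $w\in\Omega$, $r>0$, and $u\in W$ is harmonic in $\Omega\cap D(w,r)$, then
\[
|\nabla u(w)|\lesssim r^{-1}\norm{\nabla u}_{L^2(D(w,r))},
\]
with a constant depending only on $M_0$.
\end{lemma}

\begin{proof}
We first prove, under the same hypotheses, that
\begin{equation}\label{e:Lip0}
|\nabla u(w)|\lesssim r^{-1}\norm{\nabla u}_{L^2(D(w,r))}+r^{-2}\norm u_{L^2(D(w,r))}.
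\end{equation}
If $r\le4d(w)$, both \eqref{e:Lip0} and the lemma follow from the mean value property on $D(w,r/4)$. So let $r>4d(w)$. Take $\eta\in C_c^\infty(D(w,r))$ with $\eta=1$ on $D(w,r/2)$ and $|\nabla^k\eta|\lesssim r^{-k}$ for $k\le2$. Since $K(\cdot,w)$ is orthogonal to $\partial W$,
\[
\partial u(w)=\ip{\partial(\eta u),f_w}=\ip{\partial(\eta u),\partial U_w}=-\frac14\int_\Omega(2\nabla\eta\cdot\nabla u+u\Delta\eta)\,\overline{U_w}\,dA.
\]
The integrand is supported in $R(w,r/2)$, where $U_w$ has $L^2$ norm at most $M_0$. Applying this to $u$ and to $\bar u$ proves \eqref{e:Lip0}.

We now remove the last term of \eqref{e:Lip0} when $r>4d(w)$. Choose $e\in E$ with $|e-w|=d(w)$, and put $\rho=r/2$ and $D=D(e,\rho)$. Then $D\subset D(w,r)$ and $w\in D(e,\rho/2)$. Apply \eqref{e:Lip0}, with radius $\rho/2$, at each point of $\Omega\cap D(e,\rho/2)$. Since $\nabla u=0$ almost everywhere on $E$, we find that $u$ is Lipschitz on $D(e,\rho/2)$ with constant
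\[
L:=C\big(\rho^{-1}\norm{\nabla u}_{L^2(D)}+\rho^{-2}\norm u_{L^2(D)}\big),
\]
where $C$ depends only on $M_0$. By (W3), $u(e)=0$. Hence, for $0<\theta<\frac12$, the mean $u_\theta$ of $u$ over $D(e,\theta\rho)$ satisfies $|u_\theta|\le\theta\rho L$. The Poincar\'e inequality $\norm{u-u_\theta}_{L^2(D)}\le C_\theta\rho\norm{\nabla u}_{L^2(D)}$ then gives
\[
L\le C(1+C_\theta)\rho^{-1}\norm{\nabla u}_{L^2(D)}+C\sqrt\pi\,\theta L.
\]
We choose $\theta$ with $C\sqrt\pi\,\theta\le\frac12$ and absorb the last term. Since $|\nabla u(w)|\lesssim L$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
If \eqref{e:size} holds, then $|\partial U_w(\zeta)|\le C|\zeta-w|^{-2}$ with $C$ independent of $w$. So $\Lambda$ is bounded, and Lemma \ref{l:M} gives $\sup_wM(w)<\infty$. If instead $\Pi_\Omega$ is of weak-type $(1,1)$, then Lemmas \ref{l:M} and \ref{l:Lambda} give $M(w)\le C(1+M(w)^{8/9})$. As each $M(w)$ is finite, again $\sup_wM(w)<\infty$.

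Now assume $M_0=\sup_wM(w)<\infty$, and let constants depend on $M_0$. Given $h\in L^2(\Omega)$, write $h-\Pi_\Omega h=\partial u$ as in (W1). If $w\in\Omega$ and $h=0$ on $D(w,r)$, then Lemma \ref{l:Lip} gives
\[
|\Pi_\Omega h(w)|=|\partial u(w)|\lesssim r^{-1}\norm{\nabla u}_{L^2(D(w,r))}.
\]
Lemma \ref{l:CZ}, with $\tilde h=\frac12|\nabla u|$, shows that $\Pi_\Omega$ is of weak-type $(1,1)$.

Finally, let $z,w\in\Omega$ with $r=|z-w|\ge d(w)/2$. Then $U_w$ is harmonic in $\Omega\cap D(z,r/2)$. By Lemma \ref{l:Lip} and (W2),
\[
|K(z,w)|=|\partial U_w(z)|\lesssim r^{-1}\norm{\nabla U_w}_{L^2(D(z,r/4))}\lesssim r^{-2}\norm{U_w}_{L^2(D(z,r/2))}\lesssim r^{-2}.
\]
The maximum principle for $(z-w)^2K(z,w)$ extends this bound to $|z-w|<d(w)/2$. This proves \eqref{e:size}.
\end{proof}

\section{Remarks and Consequences}\label{s:RC}

We close with the proof of Corollary \ref{c:main} and two examples.

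\begin{proof}[Proof of Corollary \ref{c:main}]
By Theorem \ref{thm:one}, $\kappa=\kappa(\Omega)<\infty$. Thus $|K(z,\cdot)|\le\kappa K(z,z)$, and the right side is locally bounded in $z$. For $f\in L^1(\Omega)$, the integral $\Pi_\Omega f$ therefore converges absolutely and is holomorphic. It lies in $L^{1,\infty}(\Omega)$ by approximation and Fatou's lemma. Suppose that $f$ is also holomorphic, and let $\phi\colon\DD\to\Omega$ be conformal with $\phi(0)=z$. By \eqref{e:trans} and the mean value property,
\[
\Pi_\Omega f(z)=\frac1{\pi\phi'(0)}\int_\DD(f\circ\phi)\,\phi'\,dA=f(z).
\]
This proves I. For II, the identity $|\tau(z)-\tau(w)|^2=|\tau'(z)\tau'(w)||z-w|^2$ shows that the supremum in \eqref{e:size} is the same for $\Omega$ and $\tau(\Omega)$. Now apply Theorem \ref{thm:one}.
\end{proof}

It was observed in \cite{GSSW} that a half-plane satisfies the weak-type $(1,1)$ bound without the $B_1$ condition. The same can happen for bounded domains.

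\begin{example}\label{ex:bounded}
There is a bounded simply connected domain $\Omega$ such that $\Pi_\Omega^+$ is of weak-type $(1,1)$, but $|\psi'|\notin B_1$ for every conformal map $\psi\colon\DD\to\Omega$.
\end{example}

\begin{proof}
Let $r_n=e^{-n^3}$, and let $S$ be the union of the disjoint intervals $[e^{-n}r_n,r_n]$, $n\ge1$. On the right half-plane, define $\Psi$ by
\[
\Psi'(z)=\frac{G(z)}{(1+z)^2},\qquad G(z)=\exp\Big(2\int_S\frac{dt}{z+t}\Big).
\]
If $\theta=\arg z\ge0$, the function $-\operatorname{Im}\frac1{z+t}$ is nonnegative. Its integral is $\theta$ over $(0,\infty)$ and $\arg(1+z)$ over $(1,\infty)$. Therefore
\[
\arg(z\Psi'(z))=\theta+2\int_{S\cup(1,\infty)}\operatorname{Im}\frac1{z+t}\,dt\in[-\theta,\theta].
\]
By symmetry, $\operatorname{Re}(z\Psi'(z))>0$ on the whole half-plane. So the derivative of $\Psi\circ\exp$ has positive real part on a strip. Since the strip is convex, $\Psi$ is injective. Put $\psi(\zeta)=\Psi(\frac{1-\zeta}{1+\zeta})$ and $\Omega=\psi(\DD)$.

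Let $V(r)=\exp(2\int_{S\cap(r,\infty)}dt/t)$. Then $V$ is nonincreasing, $r^2V(r)$ is nondecreasing, and $V(r)=1$ for $r\ge1/e$. We use $|z+t|\ge|z|$ for $t\le|z|$, and $|\frac1{z+t}-\frac1t|\le|z|/t^2$ for $t>|z|$, to see that $|G(z)|\sim V(|z|)$. Hence
\[
v(\zeta)=\tfrac12\big|G\big(\tfrac{1-\zeta}{1+\zeta}\big)\big|\sim V(|1-\zeta|).
\]
Since $V\le e^{n(n+1)}$ on $[r_{n+1},r_n]$, we have $\int_0^1V(r)\,dr<\infty$. Integration along radii shows that $\Omega$ is bounded. The two monotonicity properties and the inequality $|1-\zeta|\le|1-\xi|+|1-\zeta\bar\xi|$ give
\[
\frac{v(\xi)}{v(\zeta)}\lesssim\max\Big(1,\frac{|1-\zeta|^2}{|1-\xi|^2}\Big)\lesssim\frac{|1-\zeta\bar\xi|^2}{(1-|\xi|^2)^2}.
\]
Thus $\kappa(\Omega)<\infty$, and Theorem \ref{thm:one} applies.

On the other hand, $V(r)=V(r_n)r_n^2/r^2$ on $[e^{-n}r_n,r_n]$. For $Q=Q(0,r_n)$, it follows that $\int_Qv\,dA\gtrsim nr_n^2V(r_n)$, while $\inf_Qv\lesssim V(r_n)$. So $[v]_{B_1}\gtrsim n$ for all $n$. Any other conformal map onto $\Omega$ differs from $\psi$ by an automorphism of $\DD$. Such an automorphism is bi-Lipschitz, so it does not affect membership in $B_1$.
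\end{proof}

The next example uses power maps. For $p\le\frac43$, these are the maps used in \cite{GSSW} to separate \eqref{e:nec} from \eqref{e:Bp}.

\begin{example}\label{ex:sector}
For each $p\in(1,\frac43]\cup[4,\infty)$, there is a simply connected domain $\Omega$ for which \eqref{e:nec} holds but $\Pi_\Omega$ is not of weak-type $(p,p)$.
\end{example}

\begin{proof}
Let $\beta=p/(p-2)$. Then $|\beta|\le2$, so $\psi(\zeta)=(1-\zeta)^\beta$ is injective on $\DD$. Write $x=|1-\zeta|$ and allow constants to depend on $p$. We have $v^{2-p}\sim x^{-2}$, which is not integrable on $\DD$. By Theorem \ref{thm:p}, the weak-type $(p,p)$ bound fails on $\Omega=\psi(\DD)$.

To check \eqref{e:nec}, note that $v^{-p}\sim x^{-2\beta}$ and $v^2\sim x^{2\beta-2}$. Integration in polar coordinates about $1$ shows that $\{x^{-2\beta}>t\}$ has $v^2$-measure $\lesssim1/t$. Thus $\norm{v^{-1}}_{L^{p,\infty}(\DD,v^2)}\lesssim1$. If $Q=Q(\theta,\ell)$ is within distance $\ell$ of $1$, then $v^{2-p'}\sim x^{2p'-2}$ gives $\norm{v^{-1}}_{L^{p'}(Q,v^2)}\lesssim\ell^2\sim|Q|$. On every other box, $v$ is comparable to a constant. In both cases, the quotient in \eqref{e:nec} is bounded.
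\end{proof}

\begin{remark}
The range $\frac43<p<4$ omitted in Example \ref{ex:sector} is that of Brennan's conjecture. Its connection with $\Pi_\Omega$ is explained in \cite{Hed02}, and a proof of the conjecture has recently appeared; see \cite{OAI,BIPS}. Our arguments do not use it.
\end{remark}

\begin{remark}
Lemma \ref{l:submean} uses the injectivity of the conformal map, and Proposition \ref{p:means} uses holomorphic powers of its derivative. We therefore do not settle the problem, also posed in \cite{GSSW}, of characterizing the mixed-weighted weak-type inequality on $\DD$ for arbitrary weights.
\end{remark}

\end{document}
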